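\documentclass[11pt]{article}
\usepackage{parskip}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sym}{\mathcal{S}_n}
\newcommand{\OMP}{{\sf OMP}}
\newcommand{\Ch}{{\sf C}}
\newcommand{\G}{{\sf G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\pol}{pol}

\title{Can a planted spike be recovered in logarithmic space?\\
\large A worst-case to average-case reduction for PCA}
\author{Claude}
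\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the working memory needed to recover a random unit vector $x$ from the spiked Wigner matrix $M=\lambda xx^\top+W$. In polynomial time, detection and recovery both become possible at $\lambda=1$. Mardia asked, in the setting of planted clique, whether such thresholds survive when efficiency is measured in space. We show that here the recovery threshold does not, under a \emph{worst-case} hypothesis: multiplying $m$ orthogonal $m\times m$ matrices, a complete problem for quantum logspace, needs $\Omega(\log^2m)$ bits of classical space even with advice. For $1+\epsilon\le\lambda\le n$, the space complexity of recovery is then
\[
\Theta\left(\log n\cdot\log\frac{2\log n}{\log\lambda}\right).
\]
\begin{enumerate}
\item For constant $\lambda>1$, detection with any fixed error takes $O(\log n)$ bits, while recovery takes $\Theta(\log n\cdot\log\log n)$ bits. Logspace algorithms beat a random guess by at most a constant factor.
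\item Recovery in logspace is possible only when $\lambda=n^{\Omega(1)}$.
\end{enumerate}
The lower bounds hold for arbitrary algorithms that may re-read their input freely. The same reduction shows that, on a broad class of rotation invariant inputs, a logspace test sees only constantly many spectral moments. It follows that logspace algorithms cannot certify an $n^{1/2+o(1)}$ eigenvalue bound for $\G(n,\frac12)$. If the noisy planted vector problem is also hard, they cannot recover communities in the dense block model at any constant signal-to-noise ratio.
\end{abstract}

\section{Introduction}

The known computational thresholds of high dimensional statistics are almost all statements about running time. Mardia \cite{Mar20} proposed testing whether they persist under a different notion of efficiency, namely small working space. For planted cliques of size $C\sqrt n$, he observed that detection takes $O(\log n)$ bits and proved that recovery takes $O(\log^*n\cdot\log n)$ bits. This suggested that thresholds, and the agreement between detection and recovery, carry over from time to space. The general question, raised again in \cite{Mar21}, is this.
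\begin{quote}
\textit{Once the signal is strong enough for a polynomial time algorithm, is it also strong enough for a logspace algorithm?}
\end{quote}

We give a negative answer for the basic model of principal component analysis (PCA). The input is $M=\lambda xx^\top+W$, where $x\in\R^n$ is a uniformly random unit vector and $W$ is Gaussian noise whose spectrum fills $[-2,2]$. For $\lambda>1$, the top eigenvalue detects the spike and the top eigenvector has constant correlation with it \cite{FP07,BN11}. For $\lambda<1$, both tasks are statistically impossible; see \cite{PWBM18}. So in terms of time this problem has no gaps at all.

Since the problem is solvable in polynomial time, an unconditional lower bound would separate ${\sf P}$ from ${\sf L}$. We use the following assumption, which involves no input distribution. The product of $m$ orthogonal $m\times m$ matrices can be approximated in $O(\log^2m)$ space by multiplying them along a binary tree. \emph{Hypothesis~\ref{hyp} says that this is optimal in the worst case, even with advice.} It expresses the belief that quantum logspace ($\sf BQL$) really has the quadratic advantage suggested by Ta-Shma's matrix inversion algorithm \cite{Ta13}. The best known classical simulation of $\sf BQL$ uses $O(\log^2n)$ space \cite{Wat03}.

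\textbf{Detection:}

The detection threshold does not move. For every constant $\lambda>1$ and every fixed error probability, thresholding $\Tr M^r$ for a suitable constant $r$ is a logspace test (Lemma~\ref{lem:upper}). Under the hypothesis, however, no logspace test has error tending to zero (Corollary~\ref{cor:detect}).

\textbf{Recovery:}

The recovery threshold moves by a polynomial factor. The \emph{overlap} of an estimate $\hat x$ of norm at most $1$ is $\E\ip{\hat x}{x}^2$, so a random guess has overlap $1/n$. Our main result is Theorem~\ref{thm:main}. Together with the power method, it gives the following tradeoff.
\begin{quote}
Assume Hypothesis~\ref{hyp}, and let $1+\epsilon\le\lambda\le n$. For $s$ at least a large constant, the best overlap achievable in space $s\log n$ is of order $\min\{1,\lambda^{2^{\Theta(s)}}/n\}$.
\end{quote}
The reduction behind it is unconditional. Suppose a logspace algorithm has overlap $n^{-1+\epsilon}$.
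\begin{enumerate}
\item If it does so at any constant $\lambda\ge1$, then $\sf BQL$ can be simulated with advice in $O(\log^2n/\log\log n)$ space.
\item If it does so at $\lambda=1+n^{-\epsilon}$, then ${\sf BQL}\subseteq{\sf L}/\poly$.
\end{enumerate}
The $\Omega(\log n\cdot\log\log n)$ bound also holds for PCA from i.i.d.\ samples (Corollary~\ref{cor:cov}).

\textbf{Other problems:}

Theorem~\ref{thm:test} explains what logspace can learn about a spectrum. Take two matrices with similar, well spread spectra, rotate them randomly, and add a little noise. If their first few traces $\Tr H,\dots,\Tr H^\ell$ agree, a logspace test cannot tell them apart. We give two applications to graphs.
\begin{enumerate}
\item No logspace algorithm certifies that the $\pm1$ adjacency matrix of $\G(n,\frac12)$ has top eigenvalue at most $n^{1/2+o(1)}$ (Corollary~\ref{cor:graph}). The spectral route to logspace clique recovery suggested in \cite{Mar20} requires computing such an eigenvalue. We rule out even a one-sided approximation that is useful only on random graphs.
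\item For \emph{any} distribution of $x$, logspace recovery at constant $\lambda$ yields polynomial size circuits that find a noisy copy of $x$ planted in a random subspace of dimension $n^{1-\epsilon}$ (Theorem~\ref{thm:prior}). This is believed to be hard for sign vectors, so the gap between time and space extends to community recovery.
\end{enumerate}

\textbf{Open Problem:}
We do not decide whether planted cliques of size $C\sqrt n$ can be recovered in logspace. A clique is sparse and leaves a trace in the vertex degrees. The algorithm of \cite{Mar20} uses both facts, and a random rotation destroys both. Is its $\log^*n$ factor necessary under a worst-case hypothesis?

\subsection{Related Work}

\textbf{Lower bounds for PCA:} The lower bounds we know of above the spectral threshold restrict the form of the algorithm or its access to the input. Simchowitz, El Alaoui and Recht \cite{SER18} bound the number of matrix-vector products needed in the spiked Wigner model. Their bound is the query analogue of ours. Memory lower bounds for eigenvectors and planted structures are known for streaming algorithms \cite{KW24,GHPS26}. These results do not constrain a logspace algorithm, which can make any polynomial number of passes.

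\textbf{Worst-case linear algebra:} Well-conditioned inversion, powering and iterated products characterize $\sf BQL$ \cite{Ta13,FR21,GRZ21}. The closest technique to ours is that of Montanaro and Shao \cite{MS24}. They combine dual polynomials, tridiagonal matrices and the Feynman--Kitaev clock \cite{KSV02} to show that a matrix function of large approximate degree is hard in the worst case. We also use duality and the clock. The new point is that our hard instances have \emph{exactly} a spectrum prescribed in advance, which is what an average-case reduction needs.

\textbf{Worst-case hardness in statistics:} Some inference problems are hard for polynomial time under lattice assumptions \cite{BRST21}. Inside $\sf P$, Moitra, Mossel and Sandon \cite{MMS20} construct a broadcast process on trees for which inference is ${\sf NC}^1$-complete. Logspace reductions between average-case problems appear in \cite{Mar21}. We know of no earlier reduction from a worst-case problem to the spiked Wigner model.

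\textbf{Low-degree polynomials and quiet planting:} The low-degree heuristic predicts that polynomial time tests do no better than polynomials of logarithmic degree \cite{Hop18,KWB19}. Theorem~\ref{thm:test} derives a statement in this spirit, for logspace and constant degree, from a worst-case hypothesis. Proving that certification is hard by planting an undetectable structure follows \cite{BKW20}.

\subsection{Notation and Problem Definition}

\paragraph{Notation:} Logarithms are base $2$, $n$ is sufficiently large, and in our reductions $m:=\lfloor n^{1/100}\rfloor$. The real symmetric $n\times n$ matrices form the set $\Sym$. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and nuclear norms. The \emph{first $\ell$ traces} of $H$ are $\Tr H,\dots,\Tr H^\ell$. A map $\Phi:\Sym\to\Sym$ is \emph{equivariant} if $\Phi(QHQ^\top)=Q\Phi(H)Q^\top$ for all orthogonal $Q$. The semicircle law $\mu$ has density $\frac1{2\pi}\sqrt{4-z^2}$ on $[-2,2]$. For a polynomial $p$ we write $\mu(p):=\int p\,d\mu$ and $|p|_\infty:=\max_{[-2,2]}|p|$.

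\begin{definition}[Spiked Wigner model]\ \\
A GOE matrix $W\in\Sym$ has independent entries $W_{ij}\sim N(0,1/n)$ for $i<j$ and $W_{ii}\sim N(0,2/n)$. The spiked Wigner matrix is $M=\lambda xx^\top+W$, where $x$ is an independent uniformly random unit vector.
\end{definition}

\begin{definition}[Detection and recovery]\ \\
Detection is the problem of distinguishing $M$ from $W$. A recovery algorithm $f$ always outputs a vector of norm at most $1$, and its overlap is $\E\ip{f(M)}{x}^2$.
\end{definition}

\begin{definition}[Orthogonal Matrix Product: $\OMP(m)$]\ \\
The input is $A_1,\dots,A_m\in\R^{m\times m}$, with $\lceil5\log m\rceil$ bits after the binary point in each entry. Each $A_t$ is promised to be within $m^{-3}$ of an orthogonal matrix in operator norm. Output $(A_1\cdots A_m)_{11}$ to within $1/10$.
\end{definition}

\begin{hypothesis}\label{hyp}
There is $c>0$ such that, for all large $m$, branching programs solving $\OMP(m)$ have size at least $2^{c\log^2m}$.
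\end{hypothesis}

Every problem in $\sf BQL$ reduces to $\OMP$ in logspace. Indeed, by \cite{FR21} the computation may be taken to be a unitary circuit $U$ with polynomially many gates on $O(\log n)$ qubits. Its acceptance probability is an affine function of $(U^\dagger ZU)_{11}$, where $Z$ flips the sign of accepting states. Doubling the dimension makes all the matrices real.

\subsection{Our Techniques}

\textbf{Every algorithm computes a matrix function:}

Given $H\in\Sym$, rotate it randomly, add a little noise, run a recovery algorithm, and rotate the answer $\hat x$ back. The average $\Phi(H)$ of $\hat x\hat x^\top$ can be approximated with only logarithmic extra space. It is equivariant, so it is diagonal in an eigenbasis of $H$. If the algorithm is good, $\Phi(H)$ has trace at most $1$ and an eigenvalue far above $1/n$. A low-degree polynomial of a typical $H$ cannot behave in this way.

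\textbf{Hiding a product in a given spectrum:}

Suppose that in some basis $H$ contains a path of blocks $0,1,\dots,\ell$, joined by identity matrices, with only block $\ell$ attached to the rest of $H$. Replace these identities by orthogonal matrices $U_1,\dots,U_\ell$. This is easy to do, and it leaves the spectrum unchanged. After a random rotation, therefore, the algorithm sees the same distribution as before. But the eigenvectors have been multiplied on block $0$ by $U_1\cdots U_\ell$. If $\Phi(H)$ is far from every polynomial in $H$ of degree below $\ell$, we can read this product off. A quadrature argument shows that every matrix with a well spread spectrum contains such a path, with blocks of polynomial size.

\textbf{From short products to long ones:}

A space $S$ subroutine for $\ell$ matrices multiplies $m$ matrices in space $O(S\log m/\log\ell)$ by recursion. We restore orthogonality at each level so that errors only add. The hypothesis then forces $\log\ell=O(S/\log n)$.

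\textbf{Tests:}

For a test, we let $\Phi$ be the gradient of its averaged acceptance probability. This gradient must be close to a polynomial of degree below $\ell$, that is, to a combination of the gradients of the first $\ell$ traces. So the acceptance probability is nearly constant along any path that preserves those traces.

\section{Reductions}

Sections~\ref{sec:model}--\ref{sec:embed} develop the reduction. We apply it to recovery in Section~\ref{sec:recovery}, to testing in Section~\ref{sec:test}, and to other spike distributions in Section~\ref{sec:prior}.

\subsection{Model of Computation}\label{sec:model}

Inputs and outputs have $\poly(n)$ bits. A real input is clipped to $[-2^\beta,2^\beta]$ and rounded down to a multiple of $2^{-\beta}$, for a precision $\beta\le\poly(n)$ chosen by the algorithm. We call the results \emph{$\beta$-bit numbers}.

An algorithm \emph{uses space} $S\ge\log n$ if each output bit is computed by a branching program with at most $2^S$ nodes. \emph{Logspace} means $S=O(\log n)$. An ordinary algorithm with read-only input, write-only output and $S$ bits of memory uses space $O(S)$ in this sense. A randomized algorithm, even one that re-reads its coins, is a distribution over such programs, and our lower bounds extend to it by averaging. Our reductions use non-uniformity to store constants. Our upper bounds do not need it.

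When algorithms are composed, their space bounds add. Iterated sums, products and quotients of $\poly(n)$-bit numbers are computable in logspace \cite{HAB02}. Hidden constants may depend on the exponents in the $\poly(n)$ bounds and on quantities declared constant, but on nothing else.

\subsection{Averaging an algorithm over rotations}

\begin{definition}[Channel]\ \\
A channel maps $H\in\Sym$ to the random vector $\Ch(H)=L(H)+Z\in\R^{\poly(n)}$. Here $L$ is a random affine map with coefficients bounded by $\poly(n)$. The vector $Z$ is independent of $L$ and has independent centered Gaussian coordinates, with variances between $1/\poly(n)$ and $\poly(n)$.
\end{definition}

The main example is $H\mapsto aH+\tau W$, with a symmetric matrix listed by its upper triangle.

\begin{definition}[Easy function]\ \\
A function $h:\Sym\to\R$ is $S$-easy if it is bounded by $\poly(n)$, is $\poly(n)$-Lipschitz, and for each $b\le\poly(n)$ can be computed to within $2^{-b}$, on all matrices of $b$-bit numbers, in space $O(S+b)$.
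\end{definition}

\begin{lemma}[Averaging]\label{lem:avg}\ \\
Let $f$ use space $S$ and take values in $[-1,1]$. Let $\Ch$ be a channel, $O$ an independent Haar orthogonal matrix, and $w(O)\in[-1,1]$. Then $h(H):=\E[w(O)f(\Ch(OHO^\top))]$ and its first partial derivatives are $S$-easy.
\end{lemma}
\begin{proof}
Differentiating the Gaussian density shows that $h$ is smooth, with first and second partial derivatives bounded by $\poly(n)$.

Fix $b$, and let $\beta$ be the precision of $f$. Replace $w(O)$, $Z$ and the coefficients of $H\mapsto L(OHO^\top)$ by $b'$-bit numbers, where $b'$ is a large multiple of $\beta+b+\log n$. For a fixed $b$-bit matrix $H$, this moves each coordinate of $\Ch(OHO^\top)$ by at most $\xi=2^{b-b'}\poly(n)$, unless $Z$ is clipped, which has probability $o(2^{-b})$. A coordinate lies within $\xi$ of $2^{-\beta}\mathbb Z$ with probability at most $\xi2^\beta\poly(n)$. So the input read by $f$ changes with probability $o(2^{-b})$, and the rounded random variable has mean within $2^{-b-2}$ of $h(H)$.

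There are $2^{O(n^2b)}$ choices of $H$. By Hoeffding's inequality and a union bound, some fixed list of $O(4^bn^2b)$ rounded samples gives an empirical mean within $2^{-b-1}$ of $h(H)$ for all of them. Store this list in the program. Loop over it and keep a running sum, recomputing each input bit of $f$ when it is requested. This uses space $O(S+b)$.

For a partial derivative, take a difference quotient with step $2^{-b}/\poly(n)$, evaluating $h$ with precision $2b+O(\log n)$.
\end{proof}

\subsection{Hiding a matrix product in a prescribed spectrum}\label{sec:embed}

\begin{definition}[Spread and regular matrices]\ \\
A matrix $H\in\Sym$ is $\ell$-spread if every open subinterval of $[-2,2]$ of length $10^{-3}\ell^{-5}$ contains at least $3m$ of its eigenvalues. It is regular if every open interval $I$ contains at least $c_0n\mu(I)-n^{0.9}$ of its eigenvalues, where $c_0\in(0,1]$ is a fixed constant.
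\end{definition}

A subinterval of $[-2,2]$ of length $a$ has $\mu$-measure $\Omega(a^{3/2})$. Hence a regular matrix is $\ell$-spread for all $\ell\le m$.

\begin{lemma}[Quadrature]\label{lem:quad}\ \\
Let $(z_i)_{i\in I}$ be finitely many points of $[-2,2]$, such that every point of $[-2,2]$ is within $10^{-3}\ell^{-5}$ of one of them. Let $\mathcal L$ be a linear functional on polynomials of degree at most $2\ell$ with $|\mathcal L(p)-\mu(p)|\le|p|_\infty/(200\ell^3)$. Then $\mathcal L(p)=\sum_{i\in I}w_ip(z_i)$ for some weights $w_i\ge0$.
\end{lemma}
\begin{proof}
By Farkas' lemma, it suffices to show that $\mathcal L(p)\ge0$ whenever all $p(z_i)\ge0$. Normalize so that $|p|_\infty=1$. Lemma~\ref{lem:poly}(1) gives $p\ge-1/(500\ell^3)$ on $[-2,2]$. So $p\ge1/2$ on the interval of Lemma~\ref{lem:poly}(2), and
\[
\mathcal L(p)\ge\left(\frac1{108}-\frac1{500}-\frac1{200}\right)\ell^{-3}>0.\qedhere
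\]
\end{proof}

\begin{lemma}[Isospectral embedding]\label{lem:embed}\ \\
Let $2\le\ell\le m$, $R\ge1$ and $\alpha>0$. Let $D={\rm diag}(z_1,\dots,z_n)$ be $\ell$-spread with $\|D\|\le R+1/R$. Let $\Phi$ be equivariant, and suppose $\|\Phi(D)-p(D)\|>\alpha$ for every polynomial $p$ of degree less than $\ell$.

Then there are $n\times m$ matrices $E_0,\dots,E_\ell$ with orthonormal columns, a vector $\psi$ of norm at most $1$, and a number $\gamma\ge\alpha/(32\ell^2R^\ell)$ with the following property. For all orthogonal $U_1,\dots,U_\ell\in\R^{m\times m}$, the matrix
\begin{equation}\label{eq:H}
H(U_1,\dots,U_\ell):=D+\sum_{t=1}^\ell\Big(E_{t-1}(U_t-I)E_t^\top+E_t(U_t-I)^\top E_{t-1}^\top\Big)
\end{equation}
has the same spectrum as $D$, and
\begin{equation}\label{eq:read}
E_0^\top\,\Phi\big(H(U_1,\dots,U_\ell)\big)\,\psi=\gamma\,U_1\cdots U_\ell\,e_1.
\end{equation}
\end{lemma}
\begin{proof}
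\textbf{Step 1: A dual witness.}
Conjugation by a diagonal sign matrix fixes $D$, and so it fixes $\Phi(D)$. Hence $\Phi(D)={\rm diag}(\phi)$ for some $\phi\in\R^n$. The $\ell_\infty$ distance from $\phi$ to the subspace $\{(p(z_i))_i:\deg p<\ell\}$ exceeds $\alpha$. By duality there is $\psi\in\R^n$ with
\begin{equation}\label{eq:dual}
\sum_i|\psi_i|\le1,\qquad\ip{\psi}{\phi}>\alpha,\qquad\sum_i\psi_ip(z_i)=0\quad\text{whenever }\deg p<\ell.
\end{equation}
Write $\psi=\psi^+-\psi^-$ with $\psi^\pm\ge0$ and $\sum_i(\psi_i^++\psi_i^-)=1$. Maximizing $\ip{\psi}{\phi}$ is then a linear program with $\ell+1$ equality constraints. Taking a basic optimal solution, we may assume that the support $I_0$ of $\psi$ has size at most $\ell+1$.

\textbf{Step 2: Vectors with the moments of the semicircle.}
Cut $[-2,2]$ into $4000\ell^5$ equal intervals. The interior of each contains $z_i$ for at least $3m\ge m+|I_0|$ indices $i$. So there are disjoint index sets $I_1,\dots,I_m$, all disjoint from $I_0$, each having one eigenvalue in every interval.

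Let $w:=(32\ell^2R^\ell)^{-2}$. For $j\ge2$, apply Lemma~\ref{lem:quad} to $I_j$ with $\mathcal L=\mu$. For $j=1$, apply it to $I_1$ with $\mathcal L(p)=\mu(p)-w\sum_{i\in I_0}p(z_i)$. This is allowed by Lemma~\ref{lem:poly}(3), since $w(\ell+1)R^{2\ell}\le1/(200\ell^3)$. With the resulting weights, let $V$ be the matrix with columns
\[
v_1:=\sum_{i\in I_1}\sqrt{w_i}\,e_i+\sqrt w\sum_{i\in I_0}e_i,\qquad v_j:=\sum_{i\in I_j}\sqrt{w_i}\,e_i\quad(2\le j\le m).
\]
The columns have disjoint supports, so
\begin{equation}\label{eq:moments}
V^\top p(D)V=\mu(p)\,I\quad\text{whenever }\deg p\le2\ell.
\end{equation}
Only $v_1$ meets the support of $\psi$, and it is constant there. With $\gamma:=\sqrt w\ip{\psi}{\phi}$, \eqref{eq:dual} therefore gives
\begin{equation}\label{eq:psi}
V^\top\Phi(D)\psi=\gamma e_1,\qquad V^\top p(D)\psi=0\quad\text{whenever }\deg p<\ell.
\end{equation}

\textbf{Step 3: The path.}
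The orthonormal polynomials of $\mu$ satisfy $q_{-1}=0$, $q_0=1$ and $zq_t=q_{t-1}+q_{t+1}$. Put $E_t:=q_t(D)V$. By \eqref{eq:moments}, the columns of $E_0,\dots,E_\ell$ together form an orthonormal set. By \eqref{eq:psi}, $E_t^\top\psi=0$ for $t<\ell$. Let
\[
J:=\sum_{t=1}^\ell\big(E_{t-1}E_t^\top+E_tE_{t-1}^\top\big).
\]
For $0\le t<\ell$, both $DE_t$ and $JE_t$ equal $E_{t-1}+E_{t+1}$. Thus $(D-J)E_t=0$ for these $t$.

\textbf{Step 4: Inserting the matrices.}
Put $P_t:=U_{t+1}\cdots U_\ell$, with $P_\ell=I$, and
\[
Q:=I+\sum_{t=0}^{\ell-1}E_t(P_t-I)E_t^\top.
\]
This matrix is orthogonal. It satisfies $QE_t=E_tP_t$ for $0\le t\le\ell$, as well as $E_0^\top Q=P_0E_0^\top$. By Step 3, $Q^\top\psi=\psi$ and $Q(D-J)Q^\top=D-J$. Since $P_{t-1}P_t^\top=U_t$,
\[
QJQ^\top=\sum_{t=1}^\ell\big(E_{t-1}U_tE_t^\top+E_tU_t^\top E_{t-1}^\top\big).
\]
Adding the last two identities gives $QDQ^\top=H(U_1,\dots,U_\ell)$. Finally, equivariance and \eqref{eq:psi} give
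\[
E_0^\top\Phi(QDQ^\top)\psi=E_0^\top Q\,\Phi(D)\,Q^\top\psi=P_0V^\top\Phi(D)\psi=\gamma P_0e_1.\qedhere
\]
\end{proof}

The matrix $Q$ contains the products that we want, but we never compute it. Formula \eqref{eq:H} is affine in $(U_1,\dots,U_\ell)$, and we use it for non-orthogonal arguments too.

\begin{algorithm}[h]
\KwIn{$A_1,\dots,A_\ell\in\R^{m\times m}$, each within $m^{-3}$ of an orthogonal matrix}
\KwOut{An approximation to their product}
Obtain $A_t'$ from $A_t$ by $j$ iterations of $A\mapsto\frac12A(3I-A^\top A)$\;
\For{$i\in[m]$}{
Let $\Pi_i$ be the permutation matrix exchanging $e_1$ and $e_i$\;
Output $\gamma^{-1}E_0^\top\,\Phi\big(H(A'_1,\dots,A'_{\ell-1},A'_\ell\Pi_i)\big)\,\psi$ as column $i$\;
}
\caption{\textsc{Multiply} (with $j,D,E_0,\dots,E_\ell,\psi,\gamma$ stored in the program)}
\end{algorithm}

\begin{lemma}[Low degree or hard]\label{lem:dich}\ \\
Let $2\le\ell\le m$, and let $R\ge1$ satisfy $R^\ell\le n$. Let $\Phi$ be equivariant with $S$-easy entries. Then at least one of the following holds.
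\begin{enumerate}
\item For every $\ell$-spread $H$ with $\|H\|\le R+1/R$, there is a polynomial $p$ of degree less than $\ell$, depending on $H$, with $\|\Phi(H)-p(H)\|\le2^{-S}$.
\item $\OMP(m)$ can be solved in space $O(S\log m/\log\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $S\le\log^2n$, since otherwise (2) holds. Suppose (1) fails. By equivariance it fails at a diagonal matrix $D$. Apply Lemma~\ref{lem:embed} with $\alpha=2^{-S}$, so that $\gamma\ge2^{-O(S)}$.

\textbf{Correctness:}
Let $\pol(A)$ be the orthogonal factor in the polar decomposition of $A$. If $A$ is within $m^{-3}$ of an orthogonal matrix, its singular values are within $m^{-3}$ of $1$, so $\|A-\pol(A)\|\le m^{-3}$.

The first line of \textsc{Multiply} is the Newton--Schulz iteration. It preserves singular vectors and maps a singular value $\sigma$ to $\sigma'$, where $1-\sigma'=(1-\sigma)^2(2+\sigma)/2$. Hence $\|A_t'-\pol(A_t)\|\le(2m^{-3})^{2^j}$. Let $K$ be a large constant, and choose the least $j$ for which this bound is at most $2^{-KS}$. Store the constants, form $H(\cdot)$, and evaluate $\Phi$ with precision $\lceil KS\rceil$.

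The entries of $\Phi$ are $\poly(n)$-bounded and $\poly(n)$-Lipschitz. By \eqref{eq:read}, the output is therefore within $2^{-KS}2^{O(S)}$ of $\pol(A_1)\cdots\pol(A_\ell)$, where the hidden constant does not depend on $K$. For large $K$ the error is at most $m^{-3}$, even after rounding the output to $\lceil5\log m\rceil$ bits. So the output $X$ is again a valid input, and
\[
\|\pol(X)-\pol(A_1)\cdots\pol(A_\ell)\|\le2m^{-3}.
\]
Given an instance of $\OMP(m)$, pad it with identities and apply \textsc{Multiply} along the complete $\ell$-ary tree of depth $\lceil\log m/\log\ell\rceil$. This tree has at most $2m$ internal nodes. Errors in a product of orthogonal matrices at most add, so the root is within $O(m^{-2})$ of $\pol(A_1)\cdots\pol(A_m)$. That matrix is within $O(m^{-2})$ of $A_1\cdots A_m$.

\textbf{Space usage:}
We have $2^j=O(S/\log n)$. Each iteration is carried out exactly, on numbers with polylogarithmically many bits, in space $O(\log n)$. So all $j$ iterations take space $O(S)$. The rest of \textsc{Multiply} is arithmetic and evaluation of $\Phi$, which also take space $O(S)$. Composing the at most $2\log m/\log\ell$ levels of the tree gives (2).
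\end{proof}

\subsection{The space complexity of recovery}\label{sec:recovery}

\begin{lemma}[Estimating an invariant direction]\label{lem:est}\ \\
Let $2\le\ell\le m$ and $R\ge1$. Let $H\in\Sym$ and a unit vector $x$ be random, with $(QHQ^\top,Qx)$ distributed as $(H,x)$ for every orthogonal $Q$. Suppose that, except with probability $O(1/n)$, $H$ is regular and $\|H\|\le R+1/R$. Let $\Ch$ be an independent channel and $f$ a recovery algorithm using space $S$. Then either
\[
\E\ip{f(\Ch(H))}{x}^2=O(\ell^3R^\ell/n),
\]
or $\OMP(m)$ can be solved in space $O(S\log m/\log\ell)$.
\end{lemma}
\begin{proof}
We may assume $R^\ell\le n$, since otherwise the bound is trivial. For $X\in\Sym$ and Haar $O$, define
\[
\Phi(X):=\E\big[O^\top yy^\top O\big],\qquad y:=f(\Ch(OXO^\top)).
\]
This matrix is positive semidefinite with trace at most $1$. The map $\Phi$ is equivariant by invariance of Haar measure. Its $(a,b)$ entry is $\sum_{i,j}\E[O_{ia}O_{jb}y_iy_j]$, which is $S$-easy by Lemma~\ref{lem:avg}. By invariance of $(H,x)$,
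\[
\E\ip{f(\Ch(H))}{x}^2=\E\,x^\top\Phi(H)x\le\E\|\Phi(H)\|.
\]
We may assume that alternative (1) of Lemma~\ref{lem:dich} holds. Fix a regular $H$ with $\|H\|\le R+1/R$, and take $p$ of degree less than $\ell$ with $\|\Phi(H)-p(H)\|\le1/n$. Then $\|p(H)\|_1\le\|\Phi(H)\|_1+1\le2$.

By regularity and Lemma~\ref{lem:poly}(2), $|p|\ge|p|_\infty/2$ at $\Omega(n/\ell^3)$ eigenvalues of $H$. So $|p|_\infty=O(\ell^3/n)$. Lemma~\ref{lem:poly}(3) now gives
\[
\|\Phi(H)\|\le R^\ell|p|_\infty+1/n=O(\ell^3R^\ell/n).
\]
The remaining matrices $H$ contribute $O(1/n)$ to the expectation.
\end{proof}

\begin{theorem}\label{thm:main}
Consider recovery in the spiked Wigner model with $\lambda=\lambda(n)\ge1$.
\begin{enumerate}
\item There is a constant $C$ such that the following holds for $2\le\ell\le m$. If an algorithm using space $S$ has overlap at least $C\ell^3\lambda^\ell/n$, then $\OMP(m)$ can be solved on all inputs in space $O(S\log m/\log\ell)$.
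\item Under Hypothesis~\ref{hyp}, an algorithm using space $s\log n$ has overlap at most $\ell\lambda^\ell/n$, where $\ell=2^{O(s)}$.
\item Under Hypothesis~\ref{hyp}, for constant $\epsilon\in(0,1)$ and $1+\epsilon\le\lambda\le n$, the space needed for overlap $\Omega(1)$ is
\[
\Theta\left(\log n\cdot\log\frac{2\log n}{\log\lambda}\right).
\]
The lower bound holds already for overlap $n^{-1+\epsilon}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $a:=\sqrt{1-n^{-2}}$ and let $W_1,W_2$ be independent GOE matrices. Put $H:=(\lambda/a)xx^\top+W_1$ and $\Ch(H):=aH+W_2/n$. Then $(\Ch(H),x)$ has exactly the law of $(M,x)$.

Let $R:=\lambda/a+2n^{-0.2}$. For $z\ge1$, increasing $z$ by $h$ increases $z+1/z$ by at least $h^2/(1+h)$. So by Lemma~\ref{lem:spec}, $H$ is regular with $\|H\|\le R+1/R$, except with probability $O(1/n)$. Also $R^\ell\le\lambda^\ell(1+3n^{-0.2})^m\le2\lambda^\ell$. Now apply Lemma~\ref{lem:est}.

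(2) Let $\ell_0:=\lceil2^{Ks}\rceil$ for a large constant $K$. If $\ell_0>m$, the claim is trivial with $\ell=\ell_0^{100}\ge n$. Otherwise the conclusion of (1), applied with $\ell_0$, would solve $\OMP(m)$ in space $O(K^{-1}\log^2m)$. For large $K$ this contradicts the hypothesis. So the overlap is at most $C\ell_0^3\lambda^{\ell_0}/n$.

(3) Since $\lambda\ge1+\epsilon$, we have $\ell=O(\lambda^\ell)$. By (2), overlap $n^{-1+\epsilon}$ thus requires $2^{O(s)}=\Omega(\log n/\log\lambda)$. Together with $s\ge1$, this is the lower bound. The upper bound is Lemma~\ref{lem:upper}(1) with $\ell=\Theta(\log n/\log\lambda)$.
\end{proof}

The two unconditional implications in the introduction follow from part (1). For constant $\lambda$, take $\ell$ to be a small multiple of $\log n$. For $\lambda=1+n^{-\epsilon}$, take $\ell=\lfloor n^{\epsilon/100}\rfloor$.

\begin{corollary}[PCA from samples]\label{cor:cov}\ \\
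Assume Hypothesis~\ref{hyp}, and fix $\kappa>1$ and $\theta>0$. Let $x$ be a uniformly random unit vector. Given $N=\lceil\kappa n\rceil$ independent samples from $N(0,I+\theta xx^\top)$, an algorithm using space $s\log n$ has overlap at most $\exp(2^{O(s)})/n$. In particular, constant overlap needs space $\Omega(\log n\cdot\log\log n)$.
\end{corollary}
\begin{proof}
Let $a:=\sqrt{1-n^{-2}}$. The $N\times n$ data matrix has the law of $aX+G/n$. Here $X$ is a data matrix with parameter $\theta/a^2$, and $G$ has independent standard Gaussian entries. Take the polar decomposition $X=\sqrt N\,VP$. By invariance under left rotations, the isometry $V$ is independent of $(P,x)$. So the data is the output of a channel applied to $H:=4\sqrt\kappa\,(P-I)$, and $(H,x)$ is rotation invariant.

The matrix $X$ is a rank one perturbation of a standard Gaussian matrix. By rigidity of the Marchenko--Pastur law \cite{PY14} and interlacing, every interval contains its limiting share of the eigenvalues of $P$ up to an error of $n^{0.1}$, except with probability $O(1/n)$. The limiting density is bounded below on $1\pm\frac1{2\sqrt\kappa}$. So, with the same probability, $H$ is regular for some $c_0=c_0(\kappa)$, and $\|H\|=O(1)$. Apply Lemma~\ref{lem:est} with constant $R$, as in Theorem~\ref{thm:main}(2).
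\end{proof}

\subsection{Logspace tests see only a few traces}\label{sec:test}

Fix a constant $\epsilon\in(0,1)$ and a sequence $3\le R=n^{o(1)}$. Call a pair $H,B\in\Sym$ \emph{admissible} if
\[
H\text{ is regular},\qquad\|H\|,\|B\|\le R,\qquad\|B\|_1\le n^{1-\epsilon}.
\]
The effect of such a perturbation $B$ on the first few traces can be cancelled by a tiny correction.

\begin{lemma}[Correcting traces]\label{lem:correct}\ \\
For each constant $\ell$ there is a map $\Delta$ from admissible pairs to $\Sym$ with these properties.
\begin{enumerate}
\item $H+B+\Delta(H,B)$ has the same first $\ell$ traces as $H$. If $H+B$ already does, then $\Delta(H,B)=0$.
\item $\|\Delta(H,B)-\Delta(H,B')\|=O(R^{2\ell}\|B-B'\|_1/n)$. In particular, $\|\Delta(H,B)\|=O(R^{2\ell}\|B\|_1/n)$.
\item $\Delta$ commutes with simultaneous orthogonal conjugation of $H$ and $B$. It can be approximated to any inverse polynomial accuracy in polynomial time, and $t\mapsto\Delta(H,tB)$ is smooth on $[0,1]$.
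\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in\R^\ell$ let $p_y(z):=\sum_{j=1}^\ell y_jz^{j-1}$. For $r,j\in[\ell]$ define
\[
\Psi_B(y)_r:=\frac{\Tr(H+B+p_y(H))^r-\Tr H^r}{rn},\qquad\Gamma_{rj}:=\frac1n\Tr H^{r+j-2}.
\]
By regularity and Lemma~\ref{lem:poly}(2), $y^\top\Gamma y=\frac1n\Tr p_y(H)^2=\Omega(|p_y|_\infty^2)=\Omega(\|y\|^2)$. So $\|\Gamma^{-1}\|=O(1)$.

We use the telescoping bound $\|X^r-Y^r\|_1\le r\max\{\|X\|,\|Y\|\}^{r-1}\|X-Y\|_1$. It gives $\|\Psi_B(0)\|\le n^{-\epsilon+o(1)}$. On the ball $\|y\|\le n^{-\epsilon/2}$, it also gives
\[
\frac{\partial\Psi_B(y)_r}{\partial y_j}=\frac1n\Tr\big[(H+B+p_y(H))^{r-1}H^{j-1}\big]=\Gamma_{rj}+o(1).
\]
Hence $y\mapsto y-\Gamma^{-1}\Psi_B(y)$ is a $\frac12$-contraction of this ball into its interior. Its fixed point $y_B$ is the unique zero of $\Psi_B$ in the ball. Set $\Delta(H,B):=p_{y_B}(H)$. This proves (1).

For (2), the contraction property gives
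\[
\|y_B-y_{B'}\|\le2\|\Gamma^{-1}\|\,\|\Psi_{B'}(y_B)-\Psi_B(y_B)\|=O(R^\ell\|B-B'\|_1/n),
\]
and $\|p_y(H)\|=O(R^\ell\|y\|)$. For (3), conjugation leaves $\Psi_B$ unchanged, $O(\log n)$ steps of the contraction approximate $y_B$, and smoothness follows from the implicit function theorem.
\end{proof}

\begin{theorem}\label{thm:test}
Assume Hypothesis~\ref{hyp}. For all constants $s,a\ge1$ there is a constant $\ell$ such that the following holds. Let $f$ be a $\{0,1\}$-valued test using space $s\log n$, let $\Ch$ be a channel, and put $F(X):=\E f(\Ch(OXO^\top))$ for Haar $O$. If $(H,B)$ is admissible, and $H$ and $H+B$ have the same first $\ell$ traces, then
\[
|F(H+B)-F(H)|\le n^{-a}.
\]
\end{theorem}
\begin{proof}
\textbf{Step 1: The gradient has low degree.}
The function $F$ is invariant under conjugation, so its gradient $\nabla F$ in the trace inner product is equivariant. By Lemma~\ref{lem:avg}, its entries are $S$-easy for $S:=(s+a+1)\log n$. Choose the constant $\ell$ so large that alternative (2) of Lemma~\ref{lem:dich} contradicts the hypothesis. Since $(3R)^\ell\le n$, every $\ell$-spread $X$ with $\|X\|\le3R$ then has a polynomial $p$ of degree less than $\ell$ with
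\begin{equation}\label{eq:grad}
\|\nabla F(X)-p(X)\|\le n^{-a-1}.
\end{equation}

\textbf{Step 2: A path with constant traces.}
Let $X_t:=H+tB+\Delta(H,tB)$ for $t\in[0,1]$. By Lemma~\ref{lem:correct}, $X_0=H$, $X_1=H+B$, $\|X_t\|\le3R$ and $\|\dot X_t\|_1\le n^{1-\epsilon/2}$. In particular, $X_t-H$ is the sum of a matrix of norm at most $n^{-\epsilon/4}$ and a matrix of rank at most $n^{1-\epsilon/4}$. By Weyl's inequalities, every subinterval of $[-2,2]$ of a fixed length still contains $\Omega(n)$ eigenvalues of $X_t$. So $X_t$ is $\ell$-spread.

\textbf{Step 3: Integration.}
The first $\ell$ traces of $X_t$ are constant. Differentiating them gives $\Tr(p(X_t)\dot X_t)=0$ whenever $\deg p<\ell$. With the polynomial from \eqref{eq:grad},
\[
\left|\frac d{dt}F(X_t)\right|=\left|\Tr\big[(\nabla F(X_t)-p(X_t))\dot X_t\big]\right|\le n^{-a-1}\|\dot X_t\|_1\le n^{-a}.\qedhere
\]
\end{proof}

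Set $\Delta=0$ on pairs that are not admissible. Suppose $(H,B)$ is random, independent of the channel, invariant under simultaneous conjugation, and admissible with probability $1-o(1)$. Then the rotation in $F$ is redundant. So for every logspace test $f$, with $\ell$ chosen according to its space bound,
\begin{equation}\label{eq:hide}
\E f\big(\Ch(H+B+\Delta(H,B))\big)=\E f(\Ch(H))+o(1).
\end{equation}
From now on $W_1,W_2$ are independent GOE matrices. By Lemma~\ref{lem:spec}, $W_1$ is regular with $\|W_1\|\le3$, except with probability $O(1/n)$.

\begin{corollary}[No detection with vanishing error]\label{cor:detect}\ \\
Assume Hypothesis~\ref{hyp}. For constant $\lambda$ and every logspace test $f$,
\[
\Prob(f(M)=1)^2=O\big(\Prob(f(W)=1)+1/n\big).
\]
\end{corollary}
\begin{proof}
Take $\Ch(X)=(X+W_2)/\sqrt2$, $H=W_1$, $B=\sqrt2\lambda xx^\top$ and constant $R$. The two probabilities are $\E F(H+B)$ and $\E F(H)$. When the pair is admissible, $\Delta=\Delta(H,B)$ has $\|\Delta\|_F=O(n^{-1/2})$. Lemma~\ref{lem:shift} and Theorem~\ref{thm:test} then give $F(H+B)^2=O(F(H+B+\Delta))=O(F(H)+1/n)$. Take expectations and use Jensen's inequality.
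\end{proof}

\begin{corollary}[No logspace spectral test for graphs]\label{cor:graph}\ \\
Assume Hypothesis~\ref{hyp}, and let $1\le r=n^{o(1)}$. Suppose a logspace algorithm rejects every graph whose $\pm1$ adjacency matrix (with zero diagonal) has an eigenvalue of at least $r\sqrt n$. Then it accepts $\G(n,\frac12)$ with probability $o(1)$.
\end{corollary}
\begin{proof}
Turn a matrix into a graph by taking the signs of its off-diagonal entries. Take $\Ch(X)=X+W_2$, $H=W_1$, $B=2rxx^\top$ for a uniform unit vector $x$, and $R=3r$. Then $\Ch(H)$ gives $\G(n,\frac12)$. Let $A$ and $A'$ be the sign matrices of $\Ch(H+B)$ and $\Ch(H+B+\Delta)$. By \eqref{eq:hide}, it suffices to show that $x^\top A'x\ge r\sqrt n$ with probability $1-o(1)$.

With probability $1-o(1)$ we have $\max_i|x_i|\le\log n/\sqrt n$. Given such an $x$, the entries $A_{ij}$ with $i<j$ are independent, with means $(1+o(1))\,2rx_ix_j\sqrt{n/\pi}$. So $x^\top Ax$ has mean at least $1.1r\sqrt n$ and variance at most $2$.

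Now condition on $W_1$ as well. Both $x^\top Ax$ and $x^\top A'x$ have variance at most $2$. The means of $A_{ij}$ and $A'_{ij}$ differ by at most $\sqrt n|\Delta_{ij}|$. By Cauchy--Schwarz and Lemma~\ref{lem:correct}(2), the means of the two quadratic forms differ by at most $\sqrt n\|\Delta\|_F\le n^{o(1)}$. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Arbitrary spikes and community recovery}\label{sec:prior}

Equation~\eqref{eq:hide} lets us hide many random spikes in the noise. They act as decoys for a true spike of any distribution.

\begin{definition}[Noisy planted vector]\ \\
Let $x$ be a unit vector drawn from a distribution $\mathcal X$. Let $g\in\R^n$ and $G\in\R^{n\times d}$ be standard Gaussian, and let $O'$ be a Haar orthogonal matrix of dimension $d+1$, all independent. The task is to estimate $x$ from
\[
Y:=\big[\,\sqrt n\,x+g/\sqrt n\ \big|\ G\,\big]\,O'.
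\]
\end{definition}

\begin{theorem}\label{thm:prior}
Assume Hypothesis~\ref{hyp}. Let $\mathcal X$ be any distribution on unit vectors, $0<\lambda=O(1)$ and $\rho\ge1/n$. Suppose that for $x\sim\mathcal X$, a logspace recovery algorithm $f$ achieves $\ip{f(\lambda xx^\top+W)}{x}^2\ge\rho$ with probability $\Omega(1)$. Then for every constant $\delta\in(0,1)$ and $d=\lfloor n^{1-\delta}\rfloor$, a polynomial size circuit given $Y$ outputs $\hat x$ with $\|\hat x\|\le1$ and $\ip{\hat x}{x}^2\ge\rho/2$, with probability $\Omega(1)$.
\end{theorem}
\begin{proof}
For each $x$, let $f_x$ be a test that runs $f$, accepts if the squared inner product of the output with $x$ is at least $\rho$, and rejects if it is below $\rho/2$. With $x$ stored in the program, $f_x$ uses space $O(\log n)$ uniformly in $x$. Choose $\ell$ from Theorem~\ref{thm:test} for this space bound.

Put $\theta:=\sqrt2\lambda$ and $\tilde x:=x+g/n$, and let
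\[
B:=\frac\theta nGG^\top,\qquad\tilde B:=\frac\theta nYY^\top=B+\theta\tilde x\tilde x^\top.
\]
The circuit samples $W_1,W_2$ and outputs $f(\tilde M)$, where
\[
\tilde M:=\big(W_1+\tilde B+\Delta(W_1,\tilde B)+W_2\big)/\sqrt2.
\]
With probability $1-o(1)$, $W_1$ is regular, $\|W_1\|\le3$, and $\|G\|,\|g\|\le2\sqrt n$. On this event both $(W_1,B)$ and $(W_1,\tilde B)$ are admissible, with constant $R$ and $\epsilon=\delta/2$.

For the analysis, consider
\[
M^*:=\lambda xx^\top+\big(W_1+B+\Delta(W_1,B)+W_2\big)/\sqrt2.
\]
The pair $(W_1,B)$ is invariant and independent of $x$. Condition on $x$ and apply \eqref{eq:hide} to $f_x$ with $\Ch(X)=\lambda xx^\top+(X+W_2)/\sqrt2$. The error term is uniform in $x$, so $\Prob(f_x(M^*)=1)=\Omega(1)$. Next,
\[
\sqrt2(\tilde M-M^*)=\theta(\tilde x\tilde x^\top-xx^\top)+\Delta(W_1,\tilde B)-\Delta(W_1,B).
\]
This matrix does not depend on $W_2$. On the event above, $\|\tilde x-x\|\le2/\sqrt n$ and $\|\tilde B-B\|_1=O(1)$. So by Lemma~\ref{lem:correct}(2) its Frobenius norm is $O(n^{-1/2})$. The same bound absorbs the numerical error in computing $W_1+\tilde B+\Delta(W_1,\tilde B)$. Lemma~\ref{lem:shift}, applied to $W_2$, and Jensen's inequality give $\Prob(f_x(\tilde M)=1)=\Omega(1)$.

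Finally, $W_2$ can be rounded to $\poly(n)$ bits as in Lemma~\ref{lem:avg}, and the random choices of the circuit can be fixed by averaging.
\end{proof}

For $x$ uniform on $\{\pm1/\sqrt n\}^n$ and $d\ge n^{1/2+\Omega(1)}$, the noisy planted vector problem is believed to be hard. The evidence consists of low-degree lower bounds \cite{MW21} and, for $d\ge n^{2/3+\Omega(1)}$, sum-of-squares lower bounds \cite{GJJPR20}. Lattice methods solve the noiseless problem, but they break down under inverse polynomial noise \cite{ZSWB22}.

\begin{corollary}[Dense stochastic block model]\ \\
Assume Hypothesis~\ref{hyp}. Assume also that, for some constant $\delta\in(0,1)$ and $d=\lfloor n^{1-\delta}\rfloor$, polynomial size circuits cannot achieve overlap $\Omega(1)$ in the noisy planted vector problem with a uniform sign vector. Fix $a>0$. Give $n$ vertices uniform labels $\sigma_i\in\{\pm1\}$, and join $i$ and $j$ independently with probability $\frac12+a\sigma_i\sigma_j/\sqrt n$. Then no logspace algorithm given this graph has overlap $\Omega(1)$ with $\sigma/\sqrt n$.
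\end{corollary}
\begin{proof}
Let $x=\sigma/\sqrt n$. For a suitable $\lambda=a\sqrt{2\pi}+o(1)$, the signs of the off-diagonal entries of $\lambda xx^\top+W$ have exactly the law of this graph. Apply Theorem~\ref{thm:prior}.
\end{proof}

In polynomial time, by contrast, the top eigenvector achieves constant overlap as soon as $a>1/2$.

\section{Auxiliary Lemmas}

We begin with classical facts about polynomials.

\begin{lemma}\label{lem:poly}
Let $p$ have degree at most $2\ell$, with $|p|_\infty=1$.
\begin{enumerate}
\item $|p'|\le2\ell^2$ on $[-2,2]$.
\item $|p|\ge1/2$ on some subinterval of $[-2,2]$ of $\mu$-measure at least $1/(54\ell^3)$.
\item For $R\ge1$ and real $z$ with $|z|\le R+1/R$, we have $|p(z)|\le R^{\deg p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Markov's inequality. Part (3) follows from the extremal growth of Chebyshev polynomials, since $T_k((R+1/R)/2)=(R^k+R^{-k})/2$. See \cite{BE95} for both. By (1), $|p|\ge1/2$ on a subinterval of length $a=1/(4\ell^2)$. The density of $\mu$ is at least $\frac1{2\pi}\sqrt{2(2-|z|)}$, so this interval has measure at least $\frac{\sqrt2}{3\pi}a^{3/2}\ge1/(54\ell^3)$.
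\end{proof}

A shift of Frobenius norm $O(n^{-1/2})$ cannot turn an event of constant probability into a rare one.

\begin{lemma}\label{lem:shift}
For $X,X'\in\Sym$, a GOE matrix $W$, and a measurable set $\mathcal A$,
\[
\Prob(X+W\in\mathcal A)^2\le\exp\big(n\|X-X'\|_F^2/2\big)\,\Prob(X'+W\in\mathcal A).
\]
\end{lemma}
\begin{proof}
The density of $W$ is proportional to $\exp(-n\|W\|_F^2/4)$. So the exponential factor is the second moment of the likelihood ratio of the two laws. Apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $\lambda\ge1$. Except with probability $O(1/n)$, both $W$ and $M=\lambda xx^\top+W$ are regular, $\|W\|\le2+n^{-0.4}$, and $\|M\|\le\lambda+1/\lambda+n^{-0.4}$.
\end{lemma}
\begin{proof}
By eigenvalue rigidity \cite{EYY12}, except with probability $O(1/n)$, every interval $I$ contains $n\mu(I)\pm n^{0.1}$ eigenvalues of $W$. A rank one perturbation changes this count by at most $2$. This proves regularity.

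For unit vectors $u,v$ we have $\E(u^\top Wu-v^\top Wv)^2=\frac4n(1-\ip uv^2)\le\frac4n\|u-v\|^2$. Condition on $x$, and let $g$ be a standard Gaussian vector. The Sudakov--Fernique inequality for processes with equal means \cite{AT07} gives
\[
\E\lambda_{\max}(M)\le\E\max_{\|u\|=1}\left(\lambda\ip ux^2+\frac{2\ip gu}{\sqrt n}\right)\le\E\max_{t\ge0}\left(\lambda(1-t^2)+\frac{2t\|g\|}{\sqrt n}\right)+\frac2{\sqrt n}=\lambda+\frac1\lambda+\frac2{\sqrt n}.
\]
Here $t$ stands for the length of the part of $u$ orthogonal to $x$. The top eigenvalue is a $\sqrt{2/n}$-Lipschitz function of standard Gaussians, so concentration gives the stated bound for $\lambda_{\max}(M)$. The case $\lambda=1$ bounds $\lambda_{\max}(W)$, and by symmetry $\|W\|$. Finally, $\lambda_{\min}(M)\ge-\|W\|$.
\end{proof}

The matching upper bounds are standard algorithms, which we include for completeness.

\begin{lemma}\label{lem:upper}
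Fix $\epsilon>0$ and let $1+\epsilon\le\lambda\le n$.
\begin{enumerate}
\item There is a constant $c>0$ such that, for $2\le\ell\le n$, overlap $\Omega(\min\{1,\lambda^{c\ell}/n\})$ is achievable in space $O(\log\ell\cdot\log n)$.
\item If $\lambda$ is constant, then for every constant $\delta>0$ a logspace test distinguishes $M$ from $W$ with both error probabilities at most $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
With probability $1-o(1)$, the top eigenpair $(\theta,u)$ of $M$ satisfies $\theta=(1+o(1))(\lambda+1/\lambda)$ and $\ip ux^2=1-\lambda^{-2}+o(1)$. For bounded $\lambda$ this follows from \cite{FP07,BN11}, and for $\lambda\to\infty$ it follows from $\|W\|\le3$. By interlacing, all other eigenvalues have absolute value at most $2+o(1)$. This is at most $\theta\lambda^{-c/2}$ for some $c=c(\epsilon)>0$.

(1) Output $M^\ell e_1/\|M^\ell e_1\|$. By rotation invariance, we may replace $e_1$ in the analysis by an independent standard Gaussian vector $g$. Given a typical $(M,x)$, the variable $\theta^{-\ell}\ip{x}{M^\ell g}$ is a centered Gaussian of variance at least $\ip ux^2=\Omega(1)$. Also $\E\|\theta^{-\ell}M^\ell g\|^2\le1+n\lambda^{-c\ell}$. By Markov's inequality, the claimed squared inner product is attained with constant probability.

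A balanced tree of exact matrix products computes $M^\ell$ in space $O(\log\ell\cdot\log n)$. With probability $1-o(1)$ we have $|\ip u{e_1}|\ge1/n$, and then reading $M$ with precision $20\log n$ changes the output by $O(n^{-10})$.

(2) Let $r$ be an odd constant. Then $\E\Tr W^r=0$, and the Gaussian Poincar\'e inequality gives
\[
{\rm Var}(\Tr W^r)\le\frac{2r^2}n\,\E\Tr W^{2r-2}\le r^24^r.
\]
Adding the spike decreases no eigenvalue. So with probability $1-o(1)$, $\Tr M^r-\Tr W^r\ge(\lambda+1/\lambda)^r-2^r-o(1)$. Since $\lambda+1/\lambda>2$, Chebyshev's inequality shows that for large $r$ the threshold $\frac12(\lambda+1/\lambda)^r$ has both errors at most $\delta$. The trace of a constant power is computable in logspace.
\end{proof}

\end{document}
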